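# Short proofs of Ishiki's theorems on Urysohn universal ultrametric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishiki characterized the ultrametric spaces that are injective for finite ultrametric spaces in terms of equidistant subsets of balls. We prove this theorem with one distance identity, treating the finite and infinite versions together. We also give short proofs of the other four main theorems of his paper. The tool for the ultrametric ones is a coordinate lemma. It also gives the uniqueness of the non-separable Urysohn ultrametric space without back-and-forth, and it extends his embedding theorem from compact to separable subsets.

## 1. Introduction

Metric spaces are nonempty, although their subsets may be empty. We write ℕ = {0, 1, …}, ω = |ℕ| and s ∨ t = max(s, t). "Countable" includes finite.

A *range set* is a set R ⊆ [0, ∞) containing 0, and R⁺ = R ∖ {0}. A space is *R-valued* if all its distances lie in R. The closed and open balls are B(x, r) and U(x, r). A set is *r-equidistant* if any two distinct points of it are at distance r.

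### The main theorem

**Theorem 1** ([6, Theorem 1.1]). *Let R be a range set, let (X, d) be an R-valued ultrametric space, and let 1 ≤ κ ≤ ω. The following are equivalent.*

- **(H)** *Every ball B(a, r) with r ∈ R⁺ contains an r-equidistant set of κ points.*
- **(A)** *For every such ball and every A ⊆ B(a, r) with |A| < κ, some p ∈ B(a, r) satisfies d(p, x) = r for all x ∈ A.*
- **(I)** *If Z is a finite R-valued ultrametric space with |Z| ≤ κ, then every isometric embedding of a subset of Z into X extends to an isometric embedding of Z.*

These are the *haloed*, *avoidant* and *injective* conditions of [6]. For κ = n they are (A1)–(A3) there, and for κ = ω they are (B1)–(B3). When κ = ω, we call a space satisfying (H) *R-haloed* and a space satisfying (I) *R-injective*.

### The applications

A range set S is *tenuous* if S ∩ [ε, ∞) is finite for every ε > 0. Let TEN(R) be the family of tenuous range subsets of R. Following [6], we define *R-Urysohn spaces* in two cases.

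If R is countable, they are the complete, separable, R-valued, R-injective ultrametric spaces.

If R is uncountable, they are the *R-petaloid* spaces. These are the R-valued ultrametric spaces X with subsets Π(S), S ∈ TEN(R), such that:

- **(P1)** Π(S) is S-Urysohn.
- **(P2)** The sets Π(S) cover X.
- **(P3)** Π(S) ∩ Π(T) = Π(S ∩ T).
- **(P4)** If x ∈ Π(T), then d(x, Π(S)) ∈ {0} ∪ (T ∖ S).

In [6], (P1) is imposed only for S ≠ {0}. This makes no difference: Π({0}) is nonempty by (P4), and it is a single point because it lies in Π({0, r}) for every r ∈ R⁺.

**Theorem 2.** *Let R be a range set.*

1. *There is an R-Urysohn space V, and it is unique up to isometry.*
2. *The product V × V with the maximum metric is isometric to V.*
3. *Let m ∈ {2, 3, …, ∞} and l ∈ (0, ∞]. The nonempty compact sets E ⊆ V with |E| ≤ m and diam E ≤ l, under the Hausdorff metric, form a space isometric to V. A bound of ∞ imposes no restriction.*
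4. *Let X be a complete R-injective ultrametric space, not necessarily R-valued. Every separable R-valued subset K ⊆ X lies in a subspace of X isometric to V.*

### Previous work

Theorem 1 in this form is due to Ishiki [6]. Parts of the case κ = ω are older, notably a lemma of Ismagilov [8]. I rely on the accounts of that lemma in [6, Remark 1.1] and [10, §1.2].

For countable R, Theorem 2(1) is classical; see [3]. For uncountable R, Ishiki [5] proved uniqueness by building isometries between the sets Π(S) by back-and-forth and gluing them by transfinite induction. This result is quoted in [6] and in the recent paper [7].

Parts (2), (3) and (4) are Theorems 1.2, 1.4 and 1.5 of [6]. Part (4) is proved there for compact K, with a remark that it holds for separable K whose distance set is tenuous. The existence of a copy of V with no prescribed K also follows, by completion, from an embedding result of Delhommé, Laflamme, Pouzet and Sauer [1], which they attribute essentially to Delon [2].

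I know of no later proofs of the full statements, so I compare with [5] and [6].

### What is new

- **Theorem 1.** The proof in [6] uses four lemmas. They include a two-case verification of the one-point extension and a separate quotient argument to pass from finite κ to ω. We keep its nearest-point and pigeonhole ideas. One line, (3) below, replaces the case analysis, and running the implications in the opposite cycle removes the passage to ω.
- **Theorem 2(1), (2), (4).** These all follow from Lemma 3. That lemma replaces both the gluing argument of [5] and the construction with seeds, heirs and inheritances in [6, §5]. The product theorem reduces to a bijection ℕ² → ℕ, and (4) holds for every separable R-valued K.
- **Theorem 2(3).** We keep Ishiki's strategy and his equidistant family of compact sets. Restriction of functions replaces his nets and his lemma on retractions onto proximinal sets.

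Representing ultrametric spaces by functions of the radius is an old idea [1, 2, 3], as is using a well-order to build an embedding [9]. What we add is a test for such a representation to give exactly the Urysohn space, together with short verifications of that test.

No result about ultrametric spaces is quoted. Besides the well-ordering theorem and elementary metric topology, we use one textbook fact, and only for Theorem 2(3): the nonempty compact subsets of a complete (respectively, separable) metric space form a complete (respectively, separable) space under the Hausdorff metric [4, §4.F].

## 2. Proof of the main theorem

The strong triangle inequality gives the following at once, for points a, b, y and a nonempty set C:

$$d(a,b)\le r\ \Longrightarrow\ r\vee d(a,y)=r\vee d(b,y),\tag{1}$$

$$d(a,b)<d(a,C)\ \Longrightarrow\ d(b,C)=d(a,C).\tag{2}$$

Only (1) is needed in this section.

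**(H) ⇒ (I).** Write e for the metric of Z. Adding points one at a time, we may assume that Z = Y ⊔ {z}, where Y is identified with its image in X and |Y| < κ. If Y is empty, send z anywhere. Otherwise let q ∈ Y be nearest to z, and put r = e(z, q) ∈ R⁺.

Take an r-equidistant set of κ points in B(q, r). Each y ∈ Y is at distance less than r from at most one of them. So one of them, p, satisfies d(p, y) ≥ r for all y ∈ Y. Applying (1) in X and then in Z gives

$$d(p,y)=r\vee d(p,y)=r\vee d(q,y)=r\vee e(z,y)=e(z,y)\qquad(y\in Y).\tag{3}$$

Send z to p.

**(I) ⇒ (A).** If A is empty, take p = a. Otherwise adjoin to A a new point z at distance r from every point of A. Since diam A ≤ r, this gives a finite R-valued ultrametric space with at most κ points. Extend the inclusion A → X to z. The image p of z is at distance r from every point of A, and hence lies in B(a, r).

**(A) ⇒ (H).** For i < κ, successively choose pᵢ ∈ B(a, r) at distance r from all pⱼ with j < i. ∎

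**Remark.** We used that X is R-valued only to know that A is R-valued. The last step needs only r-equidistant sets A, and for these it is automatic. Thus (H) ⇔ (I) holds in every ultrametric space.

## 3. A coordinate lemma

For f : (0, ∞) → ℕ, put σ(f) = {0} ∪ {r : f(r) ≠ 0}. We use the standard model

$$G(R)=\{f:\sigma(f)\in \mathrm{TEN}(R)\},\qquad d(f,g)=\max\bigl(\{0\}\cup\{r:f(r)\ne g(r)\}\bigr).$$

This is an R-valued ultrametric space. It is complete, because the restrictions of a Cauchy sequence to each [ε, ∞) are eventually equal. The finitely supported functions form a dense subspace G₀(R).

In any ultrametric space, a closed r-ball is partitioned into open r-balls, which we call its *children*. We regard the radius as part of the data of a ball.

**Lemma 3.** *Let X be a complete R-haloed ultrametric space with a well-order, and let D ⊆ X. Suppose that:*

- **(a)** *For each x ∈ D, the set J(x) = {d(x, min B(x, r)) : r > 0} is a finite subset of R.*
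- **(b)** *For r ∈ R⁺, each closed r-ball has only countably many children that meet D.*

*Then D lies in a closed subspace of X isometric to G(R).*

*Proof.* For each r > 0 and each closed r-ball B, give the children of B distinct ordinal labels, with label 0 for the child containing min B. If r ∈ R⁺, then B has infinitely many children, since X is R-haloed. In that case (b) lets us also arrange that every label in ℕ occurs and that every child meeting D has its label in ℕ.

For x ∈ X, let fₓ(r) be the label of U(x, r). If d(x, y) = r > 0, then $f_x$ and $f_y$ agree above r and differ at r. So x ↦ fₓ embeds

$$F=\{x\in X:f_x\in G_0(R)\}$$

isometrically into G₀(R).

If fₓ(r) ≠ 0, then min B(x, r) lies outside U(x, r), so r ∈ J(x). By (a) and the choice of labels, D ⊆ F.

We show that every f ∈ G₀(R) is attained, by induction on the size of its support. The zero function is attained by min X. For f ≠ 0, let r be the least number with f(r) ≠ 0. By induction, some fₓ agrees with f above r. Let y be the least point of the child of B(x, r) labelled f(r). Then $f_y$ agrees with f on [r, ∞). Both vanish below r, because y = min B(y, s) for all s < r. So $f_y=f$.

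Thus F is isometric to G₀(R). Passing to completions, the closure of F is isometric to G(R). ∎

**Corollary 4.** *In a complete R-injective ultrametric space X, every separable R-valued subset K lies in a subspace isometric to G(R).*

*Proof.* By the remark in Section 2, X is R-haloed. List a countable dense subset D of K without repetitions as x₀, x₁, …, and well-order X starting with this list. Then min B(xₙ, r) ∈ {x₀, …, xₙ}, which gives (a). Condition (b) holds because D is countable. The closed subspace given by Lemma 3 contains K. ∎

## 4. The R-Urysohn space is G(R)

**Proposition 5.** *A space is R-Urysohn if and only if it is isometric to G(R).*

This gives Theorem 2(1) and, with Corollary 4, Theorem 2(4).

*Proof that G(R) is R-Urysohn.* For r ∈ R⁺, varying the single value f(r) gives an infinite r-equidistant subset of B(f, r). So G(R) is R-injective by Theorem 1. If R is countable, then so is G₀(R), and G(R) is R-Urysohn.

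For uncountable R, put Π(S) = G(S). We have just proved (P1), and (P2) and (P3) are immediate. Let $\pi_S f$ equal f on S⁺ and 0 elsewhere. Every member of G(S) differs from f at every point of σ(f) ∖ S. Hence

$$d(f,G(S))=d(f,\pi_Sf)=\max\bigl(\{0\}\cup(\sigma(f)\setminus S)\bigr),\tag{4}$$

which gives (P4).

*Proof of the converse.* Let X be R-Urysohn. If R is countable, apply Corollary 4 with K = X.

Suppose R is uncountable. By (P3), Π(S) increases with S. Define

$$\operatorname{rank}x=\min\{|S|:x\in\Pi(S)\}\le\omega .$$

Well-order X so that points of smaller rank come first, and let D be the set of points of finite rank. It suffices to show that D is dense and that the hypotheses of Lemma 3 hold.

*D is dense.* Let x ∈ Π(T) and ε > 0. The set S = {0} ∪ (T ∩ [ε, ∞)) is finite, and d(x, Π(S)) < ε by (P4).

*X is complete.* Let x belong to the completion of X, and put

$$T=\{0\}\cup\{d(x,\Pi(S)):S\in\mathrm{TEN}(R)\}.$$

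Given ε > 0, choose T′ and y ∈ Π(T′) with d(x, y) < ε. By (2) and (P4), any distance d(x, Π(S)) that is at least ε equals d(y, Π(S)) and lies in T′ ∖ S. Since ε is arbitrary, T belongs to TEN(R), and a positive distance d(x, Π(S)) never belongs to S. But d(x, Π(T)) belongs to T by the definition of T. It is therefore zero, and x ∈ Π(T) because Π(T) is complete.

*X is R-haloed, and (b) holds.* Let x ∈ Π(T) and r ∈ R⁺, and put S = T ∪ {r}. Theorem 1, applied to Π(S), gives an infinite r-equidistant subset of B(x, r). Every y ∈ B(x, r) satisfies d(y, Π(S)) ≤ r, and (P4) excludes equality. So every child of B(x, r) meets the separable space Π(S). The children are disjoint open sets, so there are only countably many.

*Condition (a) holds.* Let x ∈ Π(T) with T finite. We show that J(x) ⊆ T. Let y = min B(x, r), and choose S with y ∈ Π(S) and |S| = rank y. This S is finite, since rank y ≤ rank x.

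Choose z ∈ Π(S ∩ T) nearest to x, which is possible because Π(T) has only finitely many distances. If d(x, z) > r, then (2) gives d(x, z) = d(y, z) ∈ S, whereas (P4) gives d(x, z) ∈ T ∖ S. So z ∈ B(x, r), and

$$|S|=\operatorname{rank}y\le\operatorname{rank}z\le|S\cap T|.$$

Hence S ⊆ T. Thus y ∈ Π(T), and d(x, y) ∈ T. ∎

## 5. Products and hyperspaces

By Proposition 5 we may take V = G(R).

**Proof of Theorem 2(2).** Choose a bijection β : ℕ² → ℕ with β(0, 0) = 0. Send (f, g) to the function r ↦ β(f(r), g(r)). This is a bijection G(R) × G(R) → G(R). It preserves the set of radii at which two elements differ, so it is an isometry. ∎

**Proof of Theorem 2(3).** Let 𝒦(R) be the space in question, with Hausdorff metric h. By Proposition 5, it suffices to show that 𝒦(R) is R-Urysohn.

By compactness, h(E, F) = d(a, b) for some a ∈ E and b ∈ F. Also, for r > 0, we have h(E, F) ≤ r exactly when E and F meet the same closed r-balls. Hence h is an R-valued ultrametric.

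A failure of |E| ≤ m or of diam E ≤ l persists under small perturbations of E. So 𝒦(R) is closed in the space of all nonempty compact subsets of G(R). It is therefore complete, and it is separable when R is countable.

Let E ∈ 𝒦(R), r ∈ R⁺ and x ∈ E. As a ranges over an infinite r-equidistant subset of B(x, r), put

$$E_a=(E\setminus B(x,r))\cup\{a\}.$$

This set is compact because B(x, r) is open. By (2) it is isometric to the subset (E ∖ B(x, r)) ∪ {x} of E, so it belongs to 𝒦(R). All the $E_a$ meet the same closed r-balls as E, and $d(a,E_b)=r$ for a ≠ b. Thus they form an infinite r-equidistant subset of B(E, r). By Theorem 1, 𝒦(R) is R-injective. This settles the case of countable R.

For uncountable R, put Π(S) = 𝒦(S). Then (P1) is the countable case, and (P3) is immediate. The members of a compact set E ⊆ G(R) have only finitely many restrictions to each [ε, ∞). So $\bigcup_{f\in E}\sigma(f)$ is tenuous, which gives (P2).

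For (P4), let E ∈ 𝒦(T) and put $\delta=\max_{f\in E}d(f,G(S))$. By (4), δ ∈ {0} ∪ (T ∖ S). Every F ∈ 𝒦(S) satisfies h(E, F) ≥ δ. Since $\pi_S$ is 1-Lipschitz, $\pi_S(E)$ belongs to 𝒦(S), and (4) gives $h(E,\pi_S(E))\le\delta$. Hence the distance from E to 𝒦(S) is δ. ∎

The remaining main theorem of [6] concerns the ordinary Urysohn metric space (𝕌, ρ). We use Ishiki's four-point configuration, with one identity in place of his separate arguments for p < ∞ and p = ∞.

**Theorem 6** ([6, Theorem 1.3]). *For 1 ≤ p ≤ ∞, the ℓᵖ-product 𝕌 × 𝕌 is not injective for finite metric spaces. In particular, it is not isometric to 𝕌.*

*Proof.* Choose s₀, s₁ ∈ 𝕌 at distance 1. For any (u, v) ∈ 𝕌 × 𝕌, the distances rᵢⱼ from (u, v) to (sᵢ, sⱼ) satisfy

$$\|(r_{00},r_{11})\|_p=\|(r_{01},r_{10})\|_p .$$

Indeed, both sides equal the ℓᵖ-norm of (ρ(u, s₀), ρ(u, s₁), ρ(v, s₀), ρ(v, s₁)).

Adjoin to the four points (sᵢ, sⱼ) a new point at distance 2 from (s₀, s₀) and at distance 1 from the other three. This defines a metric, since all nonzero distances lie in [1, 2]. The new point cannot be realized in 𝕌 × 𝕌, because ‖(2, 1)‖ₚ > ‖(1, 1)‖ₚ. ∎
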